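\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{HHconj}{Harbourne--Huneke Conjecture}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}

\def\PP{\mathbb{P}}
\def\FF{\mathbb{F}}
\def\NN{\mathbb{N}}

\begin{document}

\title{A containment result for radical ideals and the Harbourne--Huneke conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be the ideal of any reduced subscheme of $\PP^n$, let $h$ be its big height and let $M$ be the irrelevant ideal. We show that $I^{(hm)}\subset M^{km}I^m$ for $k\leq h/25-4$ and all large $m$, and that this holds for every $m$ up to integral closure. So the exponent $(h-1)m$ predicted by Harbourne and Huneke is asymptotically correct up to an absolute constant factor, for subschemes of any dimension and degree and in any characteristic.
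\end{abstract}

\maketitle

\section{Introduction}

Let $\FF$ be an algebraically closed field, let $R=\FF[x_0,\dots,x_n]$ and $M=(x_0,\dots,x_n)$. Let $I\subset R$ be the ideal of a nonempty reduced subscheme $Z\subsetneq\PP^n$. The \emph{big height} $h$ of $I$ is the largest codimension of a component of $Z$. The \emph{symbolic power} $I^{(m)}$ is generated by the forms of multiplicity at least $m$ along every component of $Z$. We write $\alpha(I)$ for the initial degree of $I$.

For a finite set $Z$, where $h=n$, Chudnovsky \cite{Ch} conjectured in 1981 that
\begin{equation}\label{eq:chud}
\frac{\alpha(I^{(m)})}{m}\geq\frac{\alpha(I)+n-1}{n}.
\end{equation}
Twenty years later Ein, Lazarsfeld and Smith \cite{ELS} and Hochster and Huneke \cite{HoHu} proved that $I^{(hm)}\subset I^m$, which explains \eqref{eq:chud} except for the summand $n-1$. Harbourne and Huneke proposed that this summand, too, comes from a containment. They stated their conjecture for fat points \cite[Conjecture 2.1]{HaHu}. For radical ideals it takes the following form, see \cite[Question 3.1]{BGHN} and \cite[(1.4)]{BHM}.

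\begin{HHconj}
For every $m\geq 1$,
\begin{equation}\label{eq:HH}
I^{(hm)}\subset M^{(h-1)m}I^m.
\end{equation}
\end{HHconj}

A linear subspace shows that the exponent of $M$ cannot be larger.

Dumnicki and Tutaj-Gasi\'nska \cite{DT} obtained \eqref{eq:HH} for at least $2^n$ very general points. For any number of general points it was proved by Bisui and Nguy\~{\^e}n \cite{BN} for large $m$ and by Malara \cite{Mal} for all $m$. These proofs compare $\alpha(I^{(nm)})$ with the regularity of $I$, and for this the points have to be general.

In 2026 H\`a and Sivakumar \cite{HS} proved \eqref{eq:chud} for all finite sets, see also \cite{PS}. The inequality concerns only the lowest degree of $I$, however, and much less is known about \eqref{eq:HH}. For arbitrary $Z$, Bisui, H\`a and Mahato \cite[Theorem 1.5]{BHM} showed in characteristic zero that
$$I^{(hm)}\subset M^{m}I^m.$$
This settles the case $h=2$, but the exponent of $M$ does not grow with $h$.

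Our main result gives an exponent which is linear in $h$, with no assumption on $Z$. A bar denotes integral closure.

\begin{theorem}\label{thm:main}
Let $I$ be the ideal of a reduced subscheme of $\PP^n$, of big height $h$, and let $k$ be a positive integer with $k\leq h/25-4$. Then
$$I^{(hm)}\subset M^{km}I^m$$
for all sufficiently large $m$. Moreover, for every $m\geq1$,
$$I^{(hm)}\subset\overline{M^{km}I^m}\qquad\text{and}\qquad I^{(h(m+n))}\subset M^{km}I^m.$$
\end{theorem}

Theorem \ref{thm:containment} below also covers the powers of $I^{(a)}$. As a corollary we get an inequality of Chudnovsky type at each point $P\notin Z$. If $\alpha_P(J)$ is the least degree of a form in $J$ which does not vanish at $P$, then
\begin{equation}\label{eq:pointed}
\frac{\alpha_P(I^{(m)})}{m}\geq\frac{\alpha_P(I)+k}{h}.
\end{equation}

We do not prove \eqref{eq:HH} itself. The factor $25$ and the small values of $m$ remain, and our exponent exceeds that of \cite{BHM} only for $h\geq150$.

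The proof takes place in characteristic $p$. For $F\in I^{(hm)}$ of degree $dm$ and a large power $q$ of $p$, the Frobenius roots of $F^{\lceil q/m\rceil}$ are elements of $I$ of degree at most $d$. This idea goes back to \cite{HoHu}, and Frobenius roots are also the main tool of \cite{HS}. To lower the degree we take a slightly smaller power of $F$ and restore the lost multiplicity with an auxiliary polynomial. In Section \ref{sec:bound} we show that this polynomial has to satisfy only a tiny proportion of linear conditions. In Section \ref{sec:comb} we use the remaining freedom to control its leading term. In Section \ref{sec:arc} we bound the orders of the resulting elements of $I$ along an arbitrary arc. The passage from such bounds to containments, in Section \ref{sec:cont}, is by the Brian\c con--Skoda theorem, as in \cite{BHM}.

\section{A bound for the number of conditions}\label{sec:bound}

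The degree of $Z$ may be arbitrarily large compared with that of $F$. In this section we cover $Z$ by subvarieties whose degrees are controlled by $F$.

Fix integers $1\leq h\leq n$, $\mu\geq h$ and $m\geq1$, and irreducible subvarieties $Z_1,\dots,Z_s\subset\PP^n$ of codimension at most $h$. Let $F$ be a nonzero form with $\mult_{Z_i}F\geq\mu m$ for all $i$, and put $d=\deg F/m$. Note that $d\geq\mu$. The sets
$$E_w=\{P\in\PP^n:\ \mult_PF\geq(\mu-w/2)m\},\qquad w=0,1,\dots,h,$$
form an increasing chain of proper closed subsets, and $Z_i\subset E_0$. Let $w_i$ be the largest $w$ for which there is an irreducible subvariety $Y_i$ with
$$Z_i\subset Y_i\subset E_w,\qquad \codim Y_i\leq h-w,$$
and fix such a $Y_i$. Then $w_i<h$, and $\codim Y_i=h-w_i$ by the maximality of $w_i$.

The following lemma is an elementary form of Demailly's self-intersection inequality \cite{Dem}. We include a proof which works in any characteristic.

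\begin{lemma}\label{lem:degree}
Let $0\leq w<h$ and $r=h-w$. The degrees of the distinct varieties $Y_i$ with $w_i=w$ add up to at most $(2d)^r/r!$.
\end{lemma}

\begin{proof}
Let $\mathcal Y$ be the set of these varieties. For $1\leq j\leq r$ let $L_j$ be the part of degree $dm$ of the ideal generated by the Hasse derivatives of $F$ of order less than $(\mu-(w+j)/2)m$. The base locus of $L_j$ is $E_{w+j}$. Each $Y\in\mathcal Y$ lies in $E_w$, so all members of $L_j$ have multiplicity at least $jm/2$ along $Y$.

Choose general forms $f_r\in L_r,\ f_{r-1}\in L_{r-1},\dots,f_1\in L_1$, in this order. We claim that every component of $\{f_r=\dots=f_{j+1}=0\}$ which contains some $Y\in\mathcal Y$ has codimension $r-j$. For $j=r$ this is trivial. Suppose it holds for some $j\geq1$. As $r-j=h-(w+j)$, the maximality of the numbers $w_i$ shows that no such component lies in $E_{w+j}$. So $f_j$ vanishes identically on none of them, and the claim holds for $j-1$.

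Thus each $Y\in\mathcal Y$ is a proper component of $\{f_r=\dots=f_1=0\}$. The intersection multiplicity along $Y$ is at least $\prod_j\mult_Yf_j\geq r!\,(m/2)^r$, and the refined B\'ezout theorem gives
$$r!\,(m/2)^r\sum_{Y\in\mathcal Y}\deg Y\leq(dm)^r.$$
For both facts see \cite[Sections 12.3 and 12.4]{Ful}.
\end{proof}

Now let $u$ be an integer such that
\begin{equation}\label{eq:u}
u\geq5,\qquad 25u\mu\leq h^2,
\end{equation}
and put $\lambda=u\mu/d$. Then $\lambda\leq u\leq h/25$, and in particular $n\geq125$.

\begin{lemma}\label{lem:conditions}
For a positive integer $\beta$ put $b=(n+1)\beta$ and $N=\binom{b+n}{n}$. Let $W$ be the space of forms of degree $b$ which have multiplicity at least $\frac54\lambda\beta$ along every $Z_i$ with $w_i<2\lambda$. If $\beta$ is large, then $W$ has codimension at most $N/(27u)$ in $R_b$.
\end{lemma}

\begin{proof}
Put $\nu=\lceil\frac54\lambda\beta\rceil$. It is enough to impose multiplicity $\nu$ along the varieties $Y_i$ with $w_i<2\lambda$. Let $Y$ be one of them and let $r$ be its codimension. Choose affine coordinates such that the first $r$ coordinate directions are transversal to $Y$ at a general point. A polynomial has multiplicity at least $\nu$ along $Y$ as soon as its Hasse derivatives of order less than $\nu$ in these $r$ directions vanish on $Y$. By Chardin's bound \cite{Cha}, the Hilbert function of an irreducible variety $Y$ in degree $b$ is at most $\deg Y\cdot\binom{b+\dim Y}{\dim Y}$. So $Y$ contributes at most
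$$\deg Y\cdot\binom{\nu-1+r}{r}\binom{b+n-r}{n-r}$$
conditions. As $\beta\to\infty$, the ratio of this number to $N$ tends to
$$\deg Y\cdot\frac{(5\lambda/4)^r}{r!}\cdot\frac{n!}{(n-r)!\,(n+1)^r}\ \leq\ \deg Y\cdot\frac{(5\lambda/4)^r}{r!}.$$

The codimensions which occur satisfy $r>h-2\lambda\geq0.92h\geq23u$. We have $2d\cdot\frac54\lambda=\frac52u\mu\leq h^2/10$ and $r!\geq(r/2.72)^r$. Hence, by Lemma \ref{lem:degree}, the sum of the limits is at most
$$\sum_{r>0.92h}\frac{(h^2/10)^r}{(r!)^2}\leq\sum_{r\geq23u}\Bigl(\frac{2.72^2}{10\cdot0.92^2}\Bigr)^r\leq\sum_{r\geq23u}\Bigl(\frac78\Bigr)^r\leq\frac{8}{20^{u}}<\frac1{27u}.\qedhere$$
\end{proof}

\section{A combinatorial lemma}\label{sec:comb}

The lemma of this section provides the auxiliary polynomial for the proof of Theorem \ref{thm:arc}. The polynomial is the product of the elements of a well chosen basis, a device borrowed from the basis type divisors of Fujita and Odaka \cite{FO}.

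Let $S=\FF[x_1,\dots,x_n]$ and $V=\FF[[\tau]]$, with the valuation $\ord$. Fix $z\in V^n$ and put $y=x-z$, so that $S\otimes_\FF V=V[y]$. Fix also a real number $\ell\geq0$. The \emph{weight} of a nonzero term $\xi y^v$, where $\xi\in V$ and $v\in\NN^n$, is $\ord\xi+\ell|v|$. Among the terms of least weight of a nonzero polynomial in $V[y]$, the one with the lexicographically smallest exponent is its \emph{leading term}. When polynomials are multiplied, their leading exponents add, and so do the orders of their leading coefficients.

\begin{lemma}\label{lem:comb}
Let $n\geq125$, let $\beta$ be large in terms of $n$, and put $b=(n+1)\beta$, $N=\binom{b+n}{n}$ and $B=N\beta$. Let $W$ be a subspace of codimension at most $\phi N$ in the space of polynomials in $S$ of degree at most $b$, where $\phi\leq1/100$. Then there is a nonzero product $H$ of at least $0.9N$ elements of $W\otimes V$ such that
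\begin{enumerate}
\item the degrees in $y$ of any two terms of $H$ differ by at most $3B$;
\item every coordinate of the leading exponent of $H$ is at most $B$;
\item the leading coefficient of $H$ has order at most $3\phi\ell B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=\{v\in\NN^n:\ b-3\beta\leq|v|\leq b\}$. As $\beta\to\infty$,
$$\frac{|T|}{N}\longrightarrow1-\Bigl(1-\frac3{n+1}\Bigr)^n>0.94.$$
Let $\mathcal W$ be the intersection of $W\otimes V$ with the free module $\bigoplus_{v\in T}Vy^v$. It is the kernel of a map from this module to a free $V$-module of rank at most $\phi N$. So $\mathcal W$ is a direct summand, and its rank $e$ satisfies $e\geq|T|-\phi N\geq0.9N$.

There is a basis $H_1,\dots,H_e$ of $\mathcal W$ with distinct leading exponents. Indeed, suppose that two elements of a basis have the same leading exponent. One of their leading coefficients divides the other, so we can cancel a leading term by subtracting a multiple of one element from the other. This increases the pair (weight, exponent) of the leading term of the changed element, in the lexicographic order. An element of a basis of a direct summand has a unit coefficient, so its leading term has weight at most $\ell b$. Only finitely many pairs are therefore possible, and the process stops.

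Let $v_i$ be the leading exponent of $H_i$, let $\xi_i$ be its leading coefficient, and put $H=H_1\cdots H_e$. Property (1) follows from the definition of $T$ and from $e\leq N$. Each coordinate has mean value $b/(n+1)=\beta$ on the $N$ exponents of degree at most $b$. The $v_i$ are distinct, so each coordinate of $\sum v_i$ is at most $N\beta$, which is (2).

Since $\mathcal W$ is a direct summand, the matrix of coefficients of $H_1,\dots,H_e$ has a maximal minor which is a unit. Expanding it, we find distinct $v'_1,\dots,v'_e\in T$ such that the coefficient of $y^{v'_i}$ in $H_i$ is a unit. Hence $\ord\xi_i+\ell|v_i|\leq\ell|v'_i|$. At most $|T|-e\leq\phi N$ of the exponents $v'_i$ lie outside $\{v_1,\dots,v_e\}$, and the degrees of elements of $T$ differ by at most $3\beta$. Therefore
$$\sum_i\ord\xi_i\leq\ell\Bigl(\sum_i|v'_i|-\sum_i|v_i|\Bigr)\leq\ell\cdot\phi N\cdot3\beta,$$
which is (3).
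\end{proof}

\section{A bound for the order along an arc}\label{sec:arc}

In this section we prove the inequality from which all our containments follow. First we recall the standard properties of Frobenius roots, see \cite{BMS}.

Suppose that $\FF$ has characteristic $p>0$ and let $q$ be a power of $p$. Put $Q=\{0,\dots,q-1\}^n$ and $\omega=(q-1,\dots,q-1)$. Each $G\in S$ can be written uniquely as
$$G=\sum_{v\in Q}G_v^q\,x^v,\qquad G_v\in S.$$

\begin{lemma}\label{lem:roots}
\begin{enumerate}
\item For all $v\in Q$ we have $\deg G_v\leq(\deg G-|v|)/q$.
\item If $Y$ is irreducible of codimension at most $r$ and $\mult_YG\geq(r+a-1)q$ for an integer $a\geq1$, then $\mult_YG_v\geq a$ for all $v\in Q$.
\item Let $z\in V^n$. For $v\in Q$ the coefficient of $y^v$ in $G(z+y)$ is a $V$-linear combination of the elements $G_{v'}(z)^q$, $v'\in Q$. The coefficient of $y^\omega$ equals $G_\omega(z)^q$.
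\end{enumerate}
\end{lemma}

\begin{proof}
The summands $G_v^qx^v$ have no monomial in common, which gives (1).

The maximal ideal $\mathfrak p$ of the local ring of $Y$ is generated by $r$ elements. So $\mathfrak p^{(r+a-1)q}$ lies in the ideal generated by the $q$-th powers of the elements of $\mathfrak p^a$. The monomials $x^v$, $v\in Q$, are a basis of the local ring over its subring of $q$-th powers, and (2) follows.

Finally, $G(z+y)\equiv\sum_vG_v(z)^q(z+y)^v$ modulo $(y_1^q,\dots,y_n^q)$, which gives (3).
\end{proof}

Now let $\FF$ have any characteristic. An \emph{arc} is a vector $z\in V^{n+1}$ with at least one unit coordinate.

\begin{theorem}\label{thm:arc}
Let $I$ be the ideal of a reduced subscheme of $\PP^n$, of big height $h$. Let $a\geq1$, put $\mu=h+a-1$, and let $u$ satisfy \eqref{eq:u}. Let $F\in I^{(\mu m)}$ be a form of degree $dm$ and let $z$ be an arc with $F(z)\neq0$. For real $t$ put
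$$o_t=\min\{\ord g(z):\ g\in I^{(a)}\text{ is a form of degree at most }t\}.$$
Then
\begin{equation}\label{eq:arc}
(u-1)\,o_{d-u+3}+o_d\leq u\,\frac{\ord F(z)}{m}.
\end{equation}
\end{theorem}

\begin{proof}
Assume first that $\FF$ has characteristic $p>0$. We apply Section \ref{sec:bound} to $F$ and the components $Z_1,\dots,Z_s$ of the subscheme. Choose coordinates such that $z_0$ is a unit and no $Z_i$ lies in $\{x_0=0\}$. We may then put $x_0=z_0=1$ and work in $S$. Fix $\beta$ large enough for Lemmas \ref{lem:conditions} and \ref{lem:comb}. This fixes $W$, $N$ and $B$. We take $\phi=1/(27u)$.

Let $q$ be a large power of $p$, let $c=1-u/d$, and put
$$G=F^{\lceil q/m\rceil},\qquad G'=F^{\lceil cq/m\rceil},\qquad\delta=\frac{\ord G(z)}{q}.$$
Here $0<c<1$, $c\mu=\mu-\lambda$, and $G'$ divides $G$.

\emph{Step 1. The leading term of the truncation of $G$.}
By Lemma \ref{lem:roots}, every $G_v$ has multiplicity at least $a$ along all $Z_i$ and degree at most $d+dm/q$. For large $q$ this degree is at most $d$. Hence $\ord G_v(z)\geq o_d$.

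Let $\widetilde G\in V[y]$ be the sum of those terms of $G(z+y)$ whose exponents lie in $Q$. By Lemma \ref{lem:roots}(3) all its coefficients have order at least $qo_d$. Its constant term has order $q\delta$. So the number
$$\gamma=\delta-o_d$$
is nonnegative. From now on we take leading terms with respect to $\ell=10\gamma$. If $\xi y^{v^*}$ is the leading term of $\widetilde G$, then
$$qo_d+10\gamma|v^*|\leq\ord\xi+10\gamma|v^*|\leq q\delta.$$
Consequently
\begin{equation}\label{eq:lead}
\ord\xi\leq q\delta,\qquad|v^*|\leq q/10.
\end{equation}
The second inequality also holds when $\gamma=0$, because then the constant term has the least weight and $v^*=0$.

\emph{Step 2. The auxiliary polynomial.}
Take $H$ from Lemma \ref{lem:comb}, let $v_H$ be its leading exponent, and put $j=\lfloor(0.9q-1)/B\rfloor$. By \eqref{eq:lead} and Lemma \ref{lem:comb}(2), the vector $\omega-v^*-jv_H$ has nonnegative coordinates. Put
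$$H'=H^j\,y^{\,\omega-v^*-jv_H}.$$
The leading exponent of $\widetilde GH'$ is $\omega$. By Lemma \ref{lem:comb}(3) its leading coefficient has order at most
$$q\delta+3\phi\ell Bj\leq q(\delta+27\phi\gamma)=q(\delta+\gamma/u).$$
This is also the coefficient of $y^\omega$ in $GH'$, since the terms of $G-\widetilde G$ do not contribute to it.

Now $GH'=(G/G')\cdot G'H'$ and $G/G'\in V[y]$. So for some $v'\in Q$ the coefficient of $y^{v'}$ in $G'H'$ has order at most $q(\delta+\gamma/u)$. Put $H''=H'y^{\omega-v'}$. Then
\begin{equation}\label{eq:coef}
\text{the coefficient of $y^\omega$ in $G'H''$ has order at most }q(\delta+\gamma/u).
\end{equation}
By Lemma \ref{lem:comb}(1), all terms of $H'$ have degree at least $\deg H'-3jB$. The same is then true for $G'H'$, so $|v'|\geq\deg H'-3jB$ and
\begin{equation}\label{eq:degH}
\deg H''\leq|\omega|+2.7q.
\end{equation}

\emph{Step 3. An element of $I^{(a)}$ of low degree.}
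Return to the variables $x$ and write $H''=\sum_{l\geq0}\tau^lA_l$ with $A_l\in S$. Every $A_l$ satisfies the degree bound \eqref{eq:degH}. Since $H''$ is a multiple of $H^j$, every $A_l$ has multiplicity at least
$$j\cdot0.9N\cdot\tfrac54\lambda\beta=\tfrac98\lambda jB$$
along each $Z_i$ with $w_i<2\lambda$. This is at least $\lambda q$ for large $q$, because $jB/q\to0.9$.

By Lemma \ref{lem:roots}(3), the coefficient in \eqref{eq:coef} equals $\sum_l\tau^l\,(G'A_l)_\omega(z)^q$. So for some $l$ the polynomial $g=(G'A_l)_\omega$ satisfies
$$\ord g(z)\leq\delta+\gamma/u.$$
By Lemma \ref{lem:roots}(1) and \eqref{eq:degH}, for large $q$,
$$\deg g\leq cd+dm/q+2.7\leq d-u+3.$$

We check that $\mult_{Z_i}g\geq a$ for all $i$. If $w_i<2\lambda$, then
$$\mult_{Z_i}(G'A_l)\geq(c\mu+\lambda)q=(h+a-1)q,$$
and Lemma \ref{lem:roots}(2) applies to $Z_i$. If $w_i\geq2\lambda$, then
$$\mult_{Y_i}G'\geq c\Bigl(\mu-\frac{w_i}2\Bigr)q\geq\Bigl(\mu-\lambda-\frac{w_i}2\Bigr)q\geq(\mu-w_i)q=(\codim Y_i+a-1)q,$$
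and Lemma \ref{lem:roots}(2) applies to $Y_i\supset Z_i$.

Thus $o_{d-u+3}\leq\delta+\gamma/u$, while $o_d=\delta-\gamma$. It follows that
$$(u-1)\,o_{d-u+3}+o_d\leq u\delta.$$
As $q\to\infty$ we have $\delta\to\ord F(z)/m$, and we obtain \eqref{eq:arc}.

\emph{Step 4. Characteristic zero.}
Take an integer $L>u\ord F(z)$. Truncating $z$ modulo $\tau^L$ changes neither $\ord F(z)$ nor the numbers $\min(o_t,L)$, and \eqref{eq:arc} forces both orders on its left side to be less than $L$. So we may assume that the coordinates of $z$ are polynomials in $\tau$.

Then $F$, $z$ and the varieties $Z_i$ are defined over a finitely generated $\mathbb Z$-algebra $\Lambda\subset\FF$. A form lies in a symbolic power of $I$ exactly when its Hasse derivatives up to the appropriate order vanish on all $Z_i$. By generic freeness, after inverting an element of $\Lambda$ we may assume the following. The geometric fibres of the $Z_i$ are integral, of unchanged dimension, and none contains another. The form $F$ has multiplicity at least $\mu m$ along them. The graded pieces of $I^{(a)}$ of degree at most $d$ have bases over $\Lambda$ which specialize to bases in every fibre. Finally, $z$ specializes to an arc, and the lowest coefficient of $F(z)$ is a unit of $\Lambda$.

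Now specialize to the algebraic closure of the finite field $\Lambda/\mathfrak n$, where $\mathfrak n$ is a maximal ideal. The right side of \eqref{eq:arc} is unchanged, and the numbers $o_t$, $t\leq d$, can only increase. So \eqref{eq:arc} follows from the case of positive characteristic.
\end{proof}

\section{A containment result}\label{sec:cont}

It remains to turn Theorem \ref{thm:arc} into containments. For an $\FF$-algebra homomorphism $\psi\colon R\to V$ and $f\in R$ put $\ord_\psi f=\ord\psi(f)$. For an ideal $J$ let $\ord_\psi J$ be the least order of its elements. We use three known results.

\begin{itemize}
\item[(A)] The valuative criterion \cite[Chapter 6]{HuSw}: $f\in\overline J$ if $\ord_\psi f\geq\ord_\psi J$ for all $\psi$.
\item[(B)] The Brian\c con--Skoda theorem \cite{LS}: $\overline{J^{m+n}}\subset J^m$ for every ideal $J$ of the regular ring $R$ of dimension $n+1$.
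\item[(C)] Expected resurgence \cite[Theorem 1.2]{BHM}: if $I$ is a radical ideal of big height $h\geq2$, then $\sup\{i/j:\ I^{(i)}\not\subset I^j\}<h$.
\end{itemize}

Theorem \ref{thm:main} is the case $a=1$ of the following statement. The result (C) is needed only for its last part.

\begin{theorem}\label{thm:containment}
Let $I$ be the ideal of a reduced subscheme of $\PP^n$, of big height $h$. Let $a$ and $k$ be positive integers with
$$k\leq\frac{h^2}{25(h+a-1)}-4.$$
Then
\begin{enumerate}
\item $I^{((h+a-1)m)}\subset\overline{M^{km}(I^{(a)})^m}$ for all $m\geq1$;
\item $I^{((h+a-1)(m+n))}\subset M^{km}(I^{(a)})^m$ for all $m\geq1$;
\item $I^{(hm)}\subset M^{km}I^m$ for all sufficiently large $m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\mu=h+a-1$ and $u=k+4$, so that \eqref{eq:u} holds. Let $F\in I^{(\mu m)}$ be a form of degree $dm$, and take $\psi$ with $\psi(F)\neq0$. Then $(\psi(x_0),\dots,\psi(x_n))=\tau^\sigma z$, where $\sigma=\ord_\psi M$ and $z$ is an arc. With the notation of Theorem \ref{thm:arc} we have
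$$\ord_\psi F=\sigma dm+\ord F(z),\qquad\ord_\psi I^{(a)}\leq\sigma t+o_t.$$
Take the last inequality for $t=d-u+3$ with weight $(u-1)/u$ and for $t=d$ with weight $1/u$. By \eqref{eq:arc},
$$\ord_\psi I^{(a)}\leq\sigma\Bigl(d-\frac{(u-1)(u-3)}{u}\Bigr)+\frac{\ord F(z)}{m}.$$
Since $(u-1)(u-3)/u=k+3/u$, this reads
\begin{equation}\label{eq:val}
\frac{\ord_\psi F}{m}\geq\ord_\psi I^{(a)}+\Bigl(k+\frac3u\Bigr)\ord_\psi M.
\end{equation}
Now (1) follows from (A). Applying (1) with $m+n$ in place of $m$, and then (B) with $J=M^kI^{(a)}$, we get (2).

For (3) we may take $a=1$. By (C) there is a rational number $\varepsilon>0$ such that $I^{(hi)}\subset I^{(1+\varepsilon)i}$ whenever $\varepsilon i$ is an integer. Applying this to a suitable power of $F$ we get
$$\frac{\ord_\psi F}{m}\geq(1+\varepsilon)\ord_\psi I.$$
Choose $0<\theta<1$ with $(1-\theta)(k+3/u)>k$, and add this inequality with weight $\theta$ to \eqref{eq:val} with weight $1-\theta$. We find $\varepsilon'>0$, independent of $F$, $m$ and $\psi$, such that
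$$\ord_\psi F\geq(1+\varepsilon')\,m\,\ord_\psi(M^kI).$$
If $m\geq n/\varepsilon'$, then $F\in\overline{(M^kI)^{m+n}}\subset M^{km}I^m$ by (A) and (B).
\end{proof}

To deduce \eqref{eq:pointed}, let $F\in I^{(m)}$ be a form which does not vanish at $P=(P_0:\dots:P_n)$. Apply \eqref{eq:val}, with $a=1$, to $F^h\in I^{(hm)}$ and $\psi(x_i)=\tau P_i$. This gives $h\deg F/m\geq\alpha_P(I)+k$.

\end{document}
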